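# Edge modes in the Rabi lattice at arbitrary atom-photon coupling

Claude

*Autonomous unpublished manuscript*

**About this paper.** The open chain of Rabi cavities is studied with no strong-coupling approximation and no photon cutoff. It is proved to have a single sharp para- to ferro-electric transition at every nonzero coupling. Throughout the ferro-electric phase, the end-to-end dipole correlation stays bounded away from zero and the parity splitting is exponentially small. The end-to-end correlation is shown to converge to the spectral weight of the edge zero mode. This identity replaces the relation $\rho^x_{1L}=p^8$, which is shown to fail near the photon instability at every coupling.

## 1. Introduction

The Rabi lattice is an array of cavities, each holding a two-level atom, joined by photon hopping. Its parity-breaking transition has been studied by variational and mean-field methods [1,2], by quantum Monte Carlo [3], and in the limit of large atomic splitting [4]. Kumar and Jalal [5,6] dropped the photon fluctuations at strong coupling and obtained the quantum Ising (QI) model. From its exact solution [7,8], supported by DMRG, they inferred two Majorana-like edge modes. As a signature they proposed $\rho^x_{1L}=p^8$, where $p$ is the bulk polarization.

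The end-to-end correlation has since been used as a numerical diagnostic in interacting Kitaev chains [9]. Edge modes in such chains have been established on a frustration-free line [10] and for weak interactions [11]. These results do not cover the Rabi chain, for which we know of no proof even that the transition exists at every coupling.

Here we treat the full Hamiltonian. Section 2 states the results and sets up an exact Ising representation of the kind used for a single spin-boson system [12]. Section 3 treats the edges. The main tool is Lebowitz's inequality [13]. Summing it along paths is the idea behind the Lebowitz–Pfister bound on the surface tension [14]. Order with free boundaries has been obtained for finite-range classical models from that bound and renormalization [15,16]. We instead apply the inequality directly to the boundary free energy, which accommodates the retarded, infinite-range interaction generated by the photons. For sharpness, known for the QI model from [17], we adapt the method of [18].

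## 2. Rabi lattice model

In units of the photon energy, $\omega=1$,

$$
H_L=\sum_{l=1}^L\Big[\hat n_l+\frac\epsilon2\sigma^z_l+\gamma\sigma^x_l(\hat a_l^\dagger+\hat a_l)\Big]-t\sum_{l=1}^{L-1}(\hat a^\dagger_l\hat a_{l+1}+\text{h.c.}).
$$

We take $\epsilon,\gamma>0$ and $0\le t<1/2$. The photon band becomes unstable at $t=1/2$. Negative $t$ is equivalent by a staggered change of sign.

The spectrum is discrete, and $e^{-\tau H_L}$ is positivity improving in the representation where all $\sigma^x_l$ and $\hat a_l+\hat a_l^\dagger$ are diagonal. Hence the ground state $\Psi_L$ is unique. It is even under the parity $P=\prod_l(-\sigma^z_l)(-1)^{\hat n_l}$. Define

$$
\rho^x_{ll'}(\tau)=\langle\Psi_L|\sigma^x_l\,e^{-|\tau|(H_L-E_0)}\sigma^x_{l'}|\Psi_L\rangle,\qquad G_L(\tau)=\rho^x_{11}(\tau),
$$

and write $\rho^x_{ll'}=\rho^x_{ll'}(0)$. The edge operators $\Gamma_1=\sigma^x_1$ and $\Gamma_L=iP\sigma^x_L$ obey the Majorana algebra, and $\langle i\Gamma_1\Gamma_L\rangle=\rho^x_{1L}$. Put

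$$
p^2=\liminf_{r\to\infty}\lim_{L\to\infty}\rho^x_{\lfloor L/2\rfloor,\lfloor L/2\rfloor+r},\qquad Z=\lim_{\tau\to\infty}\lim_{L\to\infty}G_L(\tau).
$$

Thus $Z$ is the weight of the zero-energy peak in the spectral function of $\Gamma_1$ on the semi-infinite chain. Let $\chi_0=\int_{\mathbb R}G_1(\tau)\,d\tau$ be the susceptibility of one cavity. Constants $c,C,\mu>0$ never depend on $L$.

**Theorem 1.** *For all $\epsilon,\gamma>0$ there is a critical hopping $t_c$, with*

$$
\frac1{2+4\gamma^2\chi_0}\le t_c<\frac12, \tag{1}
$$

*such that the following hold.*

*(a) For $t<t_c$, $\rho^x_{ll'}(\tau)\le Ce^{-\mu(|l-l'|+|\tau|)}$. In particular, $p=Z=0$.*

*(b) For $t>t_c$, $\rho^x_{ll'}\ge c$ for all $L,l,l'$.*

*(c) For $t>t_c$, $Z>0$, and $\Gamma_1\Psi_L$ has weight at least $c$ on odd eigenstates of excitation energy at most $Ce^{-cL}$.*

*(d) For every $t\ne t_c$, $\lim_{L\to\infty}\rho^x_{1L}=Z$.*

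**Theorem 2.** *For $L\ge2$ and $t>0$,*

$$
\rho^x_{1L}\le1-\Big(1+\frac{8\gamma^2}{\epsilon\sqrt{t(1-2t)}}\Big)^{-2}. \tag{2}
$$

*Given $\epsilon$ and $\gamma_0$, there is $C$ such that, whenever $(1-2t)^{2/3}\le\gamma^2\le\gamma_0^2$,*

$$
1-p^2\le C(1-2t)^2/\gamma^4. \tag{3}
$$

### 2.1 Exact Ising representation

Write $x=(l,\tau)$, $y=(l',\tau')$ and $u=\tau-\tau'$. Integrals over $x$ include the sum over $l$. With $M_L$ the adjacency matrix of the chain, define

$$
K^L(x,y)=\gamma^2e^{-|u|}\big(e^{t|u|M_L}\big)_{ll'}.
$$

Let $K$ be the same kernel on $\mathbb Z$. The expansion in walks gives $0\le K^L\le K^{L+1}\le K$, and likewise for the $t$-derivatives.

Propagate the state with unexcited atoms and no photons through a finite imaginary time. In the $\sigma^x$ basis, the atomic terms generate independent stationary processes $s_{(l,\tau)}=\pm1$ that flip at rate $\epsilon/2$. For given paths the photon expectation is Gaussian. It gives the weight

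$$
\exp\Big(\frac12\iint_{\Lambda\times\Lambda}K^L(x,y)\,s_xs_y\Big),\qquad \Lambda=[1,L]\times[T_1,T_2].
$$

Call the resulting free-boundary expectation $\langle\cdot\rangle^f_\Lambda$. The initial state overlaps $\Psi_L$, so as $[T_1,T_2]\uparrow\mathbb R$ we obtain an expectation $\langle\cdot\rangle_L$ with $\langle s_xs_y\rangle_L=\rho^x_{ll'}(u)$. We also use $\langle\cdot\rangle^+_\Lambda$, which has kernel $K$ and $s=+1$ outside $\Lambda$ and at its time ends.

Discretizing time with mesh $a$ gives an ordinary Ising ferromagnet. It has *line bonds* $J_a$ between successive times, with $\tanh J_a=e^{-\epsilon a}$, and *kernel bonds* equal to the integral of the kernel over two mesh intervals. Its correlations converge as $a\to0$ by bounded convergence. Ferromagnetic inequalities therefore carry over.

### 2.2 Ground state properties

Let $s_A=\prod_{x\in A}s_x$ and $\langle F;F'\rangle=\langle FF'\rangle-\langle F\rangle\langle F'\rangle$. By Griffiths' inequalities, $\langle s_A\rangle$ is nonnegative and increases with the couplings and the volume, and $\langle s_A;s_B\rangle\ge0$. In particular, the limits in $L$ above exist, and correlations increase with $t$. Also, $G_L$ is nonincreasing on $[0,\infty)$ by the spectral theorem, and

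$$
G_L(\tau+\tau')\ge G_L(\tau)\,e^{-\epsilon\tau'}\qquad(\tau,\tau'\ge0). \tag{4}
$$

**Two ferromagnets.** Suppose the couplings and fields of $\langle\cdot\rangle'$ are nonnegative and no larger than those of $\langle\cdot\rangle$. Put $\delta(F)=\langle F\rangle-\langle F\rangle'$. Lebowitz's inequality [13] states that

$$
\delta(s_A)\ge\big|\langle s_B\rangle\langle s_As_B\rangle'-\langle s_As_B\rangle\langle s_B\rangle'\big|. \tag{5}
$$

The right side equals $|\langle s_B\rangle\delta(s_As_B)-\langle s_As_B\rangle\delta(s_B)|$, so

$$
\langle s_B\rangle\,\delta(s_As_B)\le\delta(s_A)+\delta(s_B). \tag{6}
$$

Let the two systems differ by an infinitesimal coupling $s_os_{o'}$, and take $A=\{x,y\}$, $B=\{o,x\}$ in (5). With $f_x=\langle s_os_x\rangle$ and $g_x=\langle s_{o'}s_x\rangle$, this gives

$$
\langle s_os_{o'};s_xs_y\rangle\ge|f_xg_y-f_yg_x|. \tag{7}
$$

An infinitesimal field at $o$ in (6) similarly gives

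$$
\langle s_xs_z\rangle\langle s_o;s_xs_y\rangle\le\langle s_o;s_xs_z\rangle+\langle s_o;s_zs_y\rangle. \tag{8}
$$

**Percolation bounds.** The random-cluster representation lies between independent percolations with bond probabilities $\tanh J$ and $1-e^{-2J}$ [19]. As $a\to0$ these become Poisson models:

- The *lower model* cuts each time line at rate $\epsilon$, and bridges pairs of points with intensity equal to the kernel.
- The *upper model* cuts at rate $\epsilon/2$, and bridges with twice that intensity.

The correlation $\langle s_xs_y\rangle$ lies between the two connection probabilities. For even $|B|$, $\langle s_B\rangle$ is at least the probability that $B$ lies in one cluster of the lower model.

**Chains of cells.** A *cell* is $Q(l,j)=\{l\}\times[j,j+1]$. Two cells are *linked* if $|l-l'|\le1$ and $|j-j'|=2$. For points in linked cells and $L\ge2$,

$$
\partial_tK^L(x,y)\ge k_0>0,\qquad\langle s_xs_y\rangle\ge\kappa>0.
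$$

The first bound follows from the walk expansion and the second from the lower model. Both are uniform for $t$ in compact subsets of $(0,1/2)$.

A *chain* is a sequence of successively linked cells. *Row* $j$ consists of $Q(l,4j)$ for odd $l$ and $Q(l,4j+2)$ for even $l$, with $1\le l\le L$. *Column* $l$ consists of $Q(l,0),Q(l,2),\dots,Q(l,2n)$. Choose independent uniform points $x_i$ in the cells of a family of disjoint chains. For symmetric $F\ge0$,

$$
\frac12\iint\partial_tK^L\,F\ \ge\ k_0\sum_{\rm chains}\mathbb E\sum_iF(x_i,x_{i+1}). \tag{9}
$$

**Lemma 1.** *Fix $o,o'$, define $f,g$ using $\langle\cdot\rangle_L$, and put $w=g/(f+g)$. Suppose that for all $t\in[t_1,t_2]$, on each of $N$ disjoint chains, $f+g\ge\alpha$ and $w$ changes by at least $\beta$ between any point of the first cell and any point of the last. Then*

$$
k_0N\alpha^2\beta\,(t_2-t_1)\le1.
$$

*This also holds if $s$ is conditioned to be constant on each of some given blocks.*

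*Proof.* In a finite box,

$$
\partial_t\langle s_os_{o'}\rangle=\frac12\iint\partial_tK^L\,\langle s_os_{o'};s_xs_y\rangle .
$$

By (7), the covariance is at least $(f_x+g_x)(f_y+g_y)|w_x-w_y|$. Apply (9), integrate over $t$, and let the time interval grow to $\mathbb R$. The total increase of $\langle s_os_{o'}\rangle$ is at least $k_0N\alpha^2\beta(t_2-t_1)$, and it is at most 1. The conditioning only adds infinite ferromagnetic couplings. ∎

### 2.3 Quantum phase diagram

Define $t_c$ as the supremum of those $t<1/2$ at which the infinite-volume free correlation with kernel $K$ decays exponentially in space and time. Theorem 1(a) follows by monotonicity. Appendix A proves that there is no intermediate phase:

**Lemma 2.** *For $t>t_c$, $m(t):=\inf_{\Lambda}\inf_{x\in\Lambda}\langle s_x\rangle^+_\Lambda>0$.*

The bound $t_c<1/2$ follows from (3), proved in Appendix B. For the other half of (1), interpolate linearly in $\lambda\in[0,1]$ from $K^L|_{t=0}$ to $K^L$, in a finite box. The added kernel has integral at most $V=4\gamma^2t/(1-2t)$. The four-point inequality [20],

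$$
\langle s_os_z;s_xs_y\rangle\le\langle s_os_x\rangle\langle s_zs_y\rangle+\langle s_os_y\rangle\langle s_zs_x\rangle,
$$

shows that $\chi=\sup_o\int\langle s_os_z\rangle\,dz$ obeys $d\chi/d\lambda\le V\chi^2$. Hence $\chi\le\chi_0/(1-V\chi_0)$, uniformly in the box, if $V\chi_0<1$. For $t>t_c$, Theorem 1(b) makes $\chi$ diverge with $L$. This proves (1), whose left side is the single-site mean-field boundary. The proof of (b) below does not use (1).

## 3. Edge modes

### 3.1 End-to-end correlation

We prove Theorem 1(b). Fix $t_c<t_0<t_1<1/2$, and put $m=m(t_0)$ and $\Lambda=[1,L]\times[0,4L]$. Let $\Xi^+$ and $\Xi^f$ be the plus and free partition functions, omitting the interaction between frozen spins.

Their ratio is $\langle Ie^U\rangle^f_\Lambda$. Here $I$ indicates that the $2L$ spins at the time ends equal $+1$, and $U$ is the extra interaction of the plus system. Griffiths' inequality gives $\langle I\rangle^f_\Lambda\ge4^{-L}$. At most $2n\,2^n$ walks of $n$ steps start in $[1,L]$ and leave it. Adding the contribution of the time boundary,

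$$
|U|\le4L\cdot2\gamma^2\sum_n2n(2t)^n+\frac{2\gamma^2L}{(1-2t)^2}.
$$

Thus $|\ln(\Xi^+/\Xi^f)|\le CL$ on $[t_0,t_1]$. On the other hand, with $\delta=\langle\cdot\rangle^+_\Lambda-\langle\cdot\rangle^f_\Lambda$, the inequality $\partial_tK\ge\partial_tK^L$ gives

$$
\partial_t\ln\frac{\Xi^+}{\Xi^f}\ge\frac12\iint_{\Lambda\times\Lambda}\partial_tK^L\,\delta(s_xs_y).
$$

At some $t\in[t_0,t_1]$, the right side is therefore at most a constant times $L$. The box contains $L$ disjoint rows. By (9), one of them has points $x_1,\dots,x_L$ with

$$
\sum_{l=1}^{L-1}\delta_l\le D,\qquad\delta_l=\delta(s_{x_l}s_{x_{l+1}}), \tag{10}
$$

where $D$ is independent of $L$.

Fix $k$ and let $R_l=\langle s_{x_k}s_{x_l}\rangle^f_\Lambda/\langle s_{x_k}s_{x_l}\rangle^+_\Lambda$. Then $R_k=1$, and the denominators are at least $m^2$. Equation (5), with $A=\{x_l,x_{l+1}\}$ and $B=\{x_k,x_l\}$, gives

$$
|R_{l+1}-R_l|\le\delta_l/m^4.
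$$

So the free correlation across any stretch with $\sum\delta_l\le m^4/2$ is at least $m^2/2$.

Divide the row between $x_l$ and $x_{l'}$ into maximal stretches of this kind, separated by single steps. A stretch together with its following step uses more than $m^4/2$ of the sum (10). There are thus at most $2D/m^4$ separating steps, and each has correlation at least $\kappa$. Griffiths' inequality multiplies these bounds. Bringing the two endpoints to equal times costs at most a factor $e^{-3\epsilon}$. By monotonicity in $t$ and in the time interval,

$$
\rho^x_{ll'}\ge c_0:=e^{-3\epsilon}\big(\kappa m^2/2\big)^{1+2D/m^4}\qquad\text{for all }t\ge t_1. \tag{11}
$$

Since $t_1>t_c$ was arbitrary, (b) follows. Two more uses of Griffiths' inequality give

$$
c_0\,G_L(\tau)\le\rho^x_{1l}(\tau)\le G_L(\tau)/c_0. \tag{12}
$$

### 3.2 Parity splitting

We prove Theorem 1(c). Fix $t>t_1$, and put

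$$
b=\tfrac12c_0^2e^{-2\epsilon},\qquad h=\frac{4}{k_0c_0^2b^2L}.
$$

We claim that for integer $n\ge1$ and $t_1\le t'\le t-h$,

$$
G_L(n;t')\ge b\quad\Longrightarrow\quad G_L(2n;t'+h)\ge b. \tag{13}
$$

If not, then $G_L(n)\ge b>G_L(2n)$ throughout $[t',t'+h]$. Take $o=(1,0)$, $o'=(1,2n)$ and the $L$ columns. Every point of a column is within time $n$ of $o$ or $o'$, so $f+g\ge c_0b$ by (12). In the first cell, (4) and (12) give

$$
f\ge c_0e^{-\epsilon},\qquad g\le e^\epsilon b/c_0\le f/2.
$$

Hence $w\le1/3$ there. In the same way, $w\ge2/3$ in the last cell. Lemma 1 then gives $4/3\le1$, a contradiction.

Starting from $G_L(1)\ge e^{-\epsilon}\ge b$ and iterating (13),

$$
G_L(T_L;t)\ge b,\qquad T_L=2^{\lfloor(t-t_1)/h\rfloor}\ge\tfrac12e^{cL}. \tag{14}
$$

In particular, $Z\ge b$. Now $G_L$ is the Laplace transform of the energy distribution of the odd unit vector $\Gamma_1\Psi_L$. By (14), this distribution has mass at least $b/2$ at energies up to $\ln(2/b)/T_L$. This proves (c). The right edge is equivalent by reflection.

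### 3.3 An observable signature

We prove Theorem 1(d). Only $t>t_c$ remains.

**The two ends decouple.** Let $A=\{(1,0),(1,\tau)\}$ and $B=\{(L,0),(L,\tau)\}$, with $\tau\ge0$. In (5), take the primed system to be the chain of length $L-1$ together with an uncoupled last line. Then $\langle s_B\rangle'=e^{-\epsilon\tau}$ and $\langle s_As_B\rangle'=e^{-\epsilon\tau}G_{L-1}(\tau)$. It follows that

$$
\langle s_A;s_B\rangle_L\le q_L(\tau):=e^{\epsilon\tau}\,[G_L(\tau)-G_{L-1}(\tau)].
$$

The $G_L$ increase with $L$ and are uniformly Lipschitz by (4). So $q_L\to0$ uniformly on bounded intervals.

Griffiths' inequality gives $(\rho^x_{1L})^2\le\langle s_As_B\rangle_L\le G_L(\tau)^2+q_L(\tau)$. Letting $L$ and then $\tau$ tend to infinity,

$$
\limsup_L\rho^x_{1L}\le Z. \tag{15}
$$

Also, (7) with $\{o,o'\}=A$ and $\{x,y\}=B$ gives

$$
\big|\rho^x_{1L}(\tau)^2-(\rho^x_{1L})^2\big|\le q_L(\tau). \tag{16}
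$$

**A lower bound.** Let $t_c<t_1<t$. Suppose that $\rho^x_{1L}\le Z(t_1)-\eta$ at hopping $t$ along a subsequence, for some $\eta>0$. Fix $N$. By (16) and monotonicity, for large $L$ in the subsequence,

$$
G_L(\tau)\ge Z(t_1)-\eta/4,\qquad\rho^x_{1L}(\tau)\le Z(t_1)-3\eta/4
$$

for all $\tau\in[0,4N]$ and all hoppings in $[t_1,t]$.

Take $o=(1,0)$, $o'=(L,0)$ and rows $0,\dots,N-1$. In the first cells $(f,g)=(G_L(\tau),\rho^x_{1L}(\tau))$, so $w\le\frac12-\frac\eta8$. In the last cells the roles are reversed, so $w\ge\frac12+\frac\eta8$. Since $Z(t_1)\ge\eta$, (12) gives $f\ge c_0\eta/2$ on these rows. For large $N$ this contradicts Lemma 1. Hence

$$
\liminf_L\rho^x_{1L}\ge\lim_{t'\uparrow t}Z(t'). \tag{17}
$$

**Left continuity of $Z$.** Fix $t_c<t_1<t_2<t$. Choose $c_0,b>0$ such that (12) and $Z\ge2b$ hold at $t_1$. Let $I_0$ and $I_1$ indicate that $s$ is constant on $[1,N]\times[0,1]$ and on $[1,N]\times[2n,2n+1]$, respectively. Put $o=(1,0)$, $o'=(1,2n)$ and

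$$
Y=\langle s_os_{o'}\mid I_0I_1=1\rangle_L.
$$

Apply Lemma 1 on $[t_1,t_2]$ to the conditioned measure and the first $N$ columns. Along each column, $(f,g)$ passes from $(1,Y)$ to $(Y,1)$, so we may take $\beta=(1-Y(t_2))/2$. Conditioning increases correlations, so $\alpha=c_0b$ is valid once $L$ is large for the given $n$. Therefore

$$
Y(t')\ge1-C/N\qquad(t'\ge t_2),
$$

with $C$ independent of $N$ and $n$.

Now compare hopping $t$ (unprimed) with $t'\in[t_2,t)$ (primed). At finite mesh, each $I_j$ is the uniform average of $s_B$ over the even subsets $B$ of its block. The lower model gives $\langle s_B\rangle\ge\kappa_N>0$ for all such $B$, uniformly in the mesh. Averaging (6), passing to the limit and using time translation,

$$
\delta(I_0I_1)\le2\delta(I_0)/\kappa_N,\qquad\langle I_0I_1\rangle\ge\kappa_N^2.
$$

Averaging (5) over $A$, with $B=\{o,o'\}$, gives

$$
G_L(2n;t)\,Y(t')\,\langle I_0I_1\rangle'-\langle I_0I_1\rangle\,G_L(2n;t')\le\delta(I_0I_1).
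$$

Consequently,

$$
G_L(2n;t')\ge(1-C/N)\,G_L(2n;t)-4\delta(I_0)/\kappa_N^3.
$$

Let $L\to\infty$ and then $n\to\infty$. The limit of $\langle I_0\rangle_L$ is a supremum, over finite boxes, of continuous increasing functions of $t$. It is therefore left continuous, and the limiting $\delta(I_0)$ vanishes as $t'\uparrow t$. Finally, $N\to\infty$ gives $\lim_{t'\uparrow t}Z(t')\ge Z(t)$. Together with (15) and (17), this proves (d).

### 3.4 The $p^8$ relation

To prove (2), let $r\in(0,1)$ solve $t(r+r^{-1})=1$. The vector $v_l=(1-r^l)/(1-2t)$ satisfies $(1-tM_L)v\ge\mathbf 1$, and $(1-tM_L)^{-1}$ has nonnegative entries. Using $t(1-r)^2=r(1-2t)$, the total coupling of an edge point obeys

$$
\int K^L\big((1,\tau),y\big)\,dy\le2\gamma^2v_1\le B_e:=\frac{2\gamma^2}{\sqrt{t(1-2t)}}.
$$

In the upper model, the length $\ell$ of the uncut segment through $(1,0)$ is a sum of two independent exponential variables of rate $\epsilon/2$. This segment has no bridge with probability at least

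$$
\mathbb E\,e^{-2B_e\ell}=(1+4B_e/\epsilon)^{-2}.
$$

On that event it is not connected to $(L,0)$, which proves (2).

Theorem 2 has two consequences.

1. **Fix any coupling $\gamma$, and let $t\uparrow1/2$.** Then $1-Z\ge c(1-2t)$, while $1-p^2\le C(1-2t)^2$. For every fixed $k$, including $k=8$, we get $\lim_L\rho^x_{1L}<p^k$ once $t$ is close enough to $1/2$.
2. **Let $\gamma\to0$ with $1-2t=\gamma^3$.** Then $1-p^2=O(\gamma^2)$, while $\rho^x_{1L}=O(\gamma^{1/2})$. The bulk becomes fully polarized as the end-to-end correlation tends to zero. By Theorem 1, edge modes are nevertheless present at each small $\gamma$.

Both regimes lie outside the strong-coupling, small-hopping regime in which the relation was derived [5,6]. In the QI chain, $Z$ happens to equal $p^8$, so Theorem 1(d) takes Pfeuty's form there.

## 4. Summary

The Rabi chain has a sharp ordering transition at every nonzero coupling, strictly before the photon instability. Its edges order at the same hopping as its bulk. Throughout the ordered phase, each edge operator has finite spectral weight at exponentially small energy. The signature valid at all couplings is $\lim_L\rho^x_{1L}=Z$, an identity between a static correlation and a zero-frequency spectral weight.

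The edge modes established here are properties of the ground state and its low-lying excitations. We do not prove a pairing of the entire spectrum, or that there are exactly two low-lying states. The exact value of $t_c$ and the behaviour at $t_c$ are not determined here.

## Appendix

### A. Sharpness of the transition

We prove Lemma 2. Work on $\mathbb Z\times a\mathbb Z$, with $a=2^{-k}$ and $o$ the origin. Give each kernel bond a weight equal to its coupling, and each line bond the weight 1. Let $\nu_{xy}$ be the total weight between $x$ and $y$. For finite $S\ni o$ put

$$
\varphi(S)=\sum_{x\in S,\,y\notin S}\nu_{xy}\langle s_os_x\rangle_S,
$$

where $\langle\cdot\rangle_S$ keeps only the bonds inside $S$.

**Step 1: a differential inequality.** The following variant of the inequality in [18] holds for any ferromagnetic couplings $J_{xy}$:

$$
\sum_{\{x,y\}}\nu_{xy}\langle s_o;s_xs_y\rangle^+_\Lambda\ge\big(1-\langle s_o\rangle^+_\Lambda\big)\min_{o\in S\subset\Lambda}\varphi(S). \tag{A1}
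$$

Take independent copies $s,s'$, and put $\xi=(s+s')/2$ and $\zeta=(s-s')/2$. Each bond has weight $e^{2J(\xi_x\xi_y+\zeta_x\zeta_y)}$. Write

$$
e^{2J\xi_x\xi_y}=e^{-2J\xi_x^2\xi_y^2}\big[1+(e^{4J}-1)\mathbf 1_{\xi_x=\xi_y\ne0}\big],
$$

and call the bond open when the second term is chosen. Let $S$ be the set of points not joined to $\Lambda^c$ by open bonds. Outside $S$ we have $\xi=1$ and $\zeta=0$. On any open cluster within $S$, the sign of $\xi$ can be reversed without changing the weight. Hence $\mathbb P(o\in S)=1-\langle s_o\rangle^+_\Lambda$, and

$$
\langle s_o;s_xs_y\rangle^+_\Lambda=2\,\mathbb E[\zeta_o\zeta_x\xi_y]+(x\leftrightarrow y)=2\,\mathbb E[\zeta_o\zeta_x\mathbf 1_{y\notin S}]+(x\leftrightarrow y).
$$

Given $S$, each closed bond from $x\in S$ to $y\notin S$ contributes $e^{-2J\xi_x^2}\propto e^{-Js_xs'_x}$. So $(s,-s')$ is a ferromagnet on two copies of $S$. Griffiths' inequalities give $\mathbb E[\zeta_o\zeta_x\mid S]\ge\frac12\langle s_os_x\rangle_S$ for $o,x\in S$. Summing proves (A1).

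**Step 2: a lower bound on $\varphi$.** Fix $t_0>t_c$ and a box $\Lambda$ around $o$. We claim that $\min\varphi\ge1/2$ for all small $a$.

Otherwise there are sets $S_a\subset\Lambda$ with $\varphi(S_a)<1/2$ along a sequence $a\to0$. The Simon–Lieb inequality, in the form given in [18], states that the free infinite-volume correlation $F(z)=\langle s_os_z\rangle$ satisfies

$$
F(z)\le\sum_{x\in S_a,\,y\notin S_a}\nu_{xy}\langle s_os_x\rangle_{S_a}F(z-y)\qquad(z\notin S_a).
$$

The kernel $K$ has an exponential moment. We can therefore choose $R$ and then $\mu>0$, independently of $a$, so that the coefficients multiplied by $e^{\mu|y|}$ sum to at most $1/4$ over $|y|>R$ and to at most $5/8$ over $|y|\le R$. For each $n$, it follows that

$$
\sup_zF(z)\,e^{\mu\min(|z|,n)}\le e^{\mu\,{\rm diam}\,\Lambda}.
$$

Letting $n\to\infty$ and $a\to0$ gives exponential decay at $t_0$, contradicting $t_0>t_c$.

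**Step 3: order at nearby parameters.** Multiply the kernel by $e^\theta$ and add $\theta$ to $J_a$. This only increases $\varphi$, so (A1) gives

$$
\partial_\theta\langle s_o\rangle^+_\Lambda\ge\tfrac12\big(1-\langle s_o\rangle^+_\Lambda\big).
$$

Let $a\to0$. The model with kernel $e^\theta K$ and splitting $\epsilon e^{-2\theta}$ then has $m\ge1-e^{-\theta/2}$. Rescaling time restores $\epsilon$ and changes the kernel to $e^{5\theta}K(e^{2\theta}u)$. This is at most $e^{5\theta}$ times the original kernel at hopping $t_0e^{2\theta}$. Displaying $m$ as a function of $(\gamma^2,t)$,

$$
m(\gamma^2e^{5\theta},\,t_0e^{2\theta})\ge1-e^{-\theta/2}. \tag{A2}
$$

**Step 4: trading coupling for hopping.** This step is in the spirit of [21]. Put $m_\Lambda=\langle s_o\rangle_\Lambda^+$ and $d(x,y)=\langle s_o;s_xs_y\rangle^+_\Lambda$. Then

$$
\gamma^2\partial_{\gamma^2}m_\Lambda=\frac12\iint Kd,\qquad\partial_tm_\Lambda=\frac12\iint(\partial_tK)\,d.
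$$

The walk expansion gives $K\le t\,\partial_tK+\gamma^2e^{-|u|}\mathbf 1_{l=l'}$. For the last term, take $x=(l,\tau)$ and $y=(l,\tau')$ with $\tau<\tau'$, and let $z=(l+1,\tau-v)$ with $v\in[1,2]$. By (8),

$$
d(x,y)\le\kappa^{-1}[d(x,z)+d(z,y)].
$$

Multiply by $\gamma^2e^{-(\tau'-\tau)}$ and integrate over $x,y,v$. Between neighbouring lines, $\partial_tK\ge\gamma^2e^{-|u|}$ for $|u|\ge1$. Each of the two resulting terms is therefore at most $e^2\kappa^{-1}\partial_tm_\Lambda$. Thus

$$
\gamma^2\partial_{\gamma^2}m_\Lambda\le C\,\partial_tm_\Lambda,
$$

uniformly in $\Lambda$ and locally uniformly in the parameters. With (A2), this gives $m(\gamma^2,\,t_0e^{2\theta}+5C\theta)\ge1-e^{-\theta/2}$ for small $\theta>0$. So $m(t)>0$ for every $t>t_0$, proving Lemma 2.

### B. Polarization near the photon instability

We prove (3) using the lower model on $\mathbb Z\times\mathbb R$. Put $T=\lceil1/(1-2t)\rceil$ and $W=\lceil\sqrt T\rceil$. By enlarging $C$, we may assume $T$ is large. The hypothesis gives $\gamma^2T\ge T^{1/3}$.

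The kernel equals $\gamma^2e^{-(1-2t)|u|}$ times the transition probability of a simple random walk of rate $2t$. By the local limit theorem,

$$
K(x,y)\ge c\gamma^2/\sqrt T\qquad\text{for }T/4\le|u|\le3T,\ |l-l'|\le2W. \tag{B1}
$$

Let block $(i,j)$ consist of the $n=WT$ cells $Q(l,k)$ with $iW\le l<(i+1)W$ and $2jT\le k<(2j+1)T$. Join it to blocks $(i,j+1)$ and $(i+1,j+1)$. These bonds form a square lattice.

Call a cell *good* if it contains no cut, which has probability $e^{-\epsilon}$. Call a bond *open* if both of its blocks have at least $n'=e^{-\epsilon}n/2$ good cells, and all their good cells are connected by bridges between the two blocks.

The count of good cells fails with probability at most $2e^{-cn}$. By (B1), cells in the two blocks are bridged independently with probability at least $q=c\gamma^2/\sqrt T$. Any partition of the good cells into two parts has one part, of $k$ cells say, with at least $n'k/2$ possible connections to the other. Indeed, if a part contains fractions $\phi_1,\phi_2$ of the good cells of the two blocks and $\phi_1+\phi_2\le1$, then $\phi_1+\phi_2-2\phi_1\phi_2\ge(\phi_1+\phi_2)/2$. A bond is therefore closed with probability at most

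$$
2e^{-cn}+\sum_{k\ge1}(2n)^ke^{-qn'k/2}\le e^{-cT^{1/3}}.
$$

Bonds with no common block are independent. Peierls' argument then shows that any two blocks are joined by an open path, except with probability $e^{-cT^{1/3}}$, uniformly in their distance.

Now take a point at time $3T/2$, which lies outside all blocks. Its uncut segment, truncated at distance 1 on each side, has length $\ell$. This is a sum of two independent truncated exponential variables, independent of the blocks. Suppose the block immediately above the point has at least $n'$ good cells. By (B1), the segment has no bridge to any of them with probability at most

$$
\mathbb E\,e^{-c\gamma^2T\ell}\le C/(\gamma^2T)^2.
$$

Hence any two points at time $3T/2$ are connected, except with probability $C/(\gamma^2T)^2+e^{-cT^{1/3}}$. Since $\gamma\le\gamma_0$, the second term is absorbed in the first. This proves (3).
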